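# Structured Real orientations from Schubert cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quinn and Zhu proved that, for a strongly even $\mathbb E_\infty^{C_2}$-ring $E$, every $\mathbb E_2$-map $MU\to E^e$ lifts uniquely to an $\mathbb E_\rho$-map $MU_{\mathbb R}\to E$. We give a short proof. Ring maps are sections of a fibration over $BSU_{\mathbb R}$, and these sections can be built one Schubert cell at a time. The proof needs only an $\mathbb E_\rho$-structure on $E$.

## 1. Introduction

Let $G=C_2$, let $\sigma$ be its sign representation, and let $\rho=1+\sigma$, which is $\mathbb C$ with conjugation. For a $G$-spectrum $E$, write $E^e$ for the underlying spectrum and $\pi_VE=[S^V,E]^G$. Following Hill and Meier [HM], $E$ is *strongly even* if, for all $n$, we have $\pi_{2n-1}E^e=0=\pi_{n\rho-1}E$ and restriction $\pi_{n\rho}E\to\pi_{2n}E^e$ is bijective.

**Theorem.** *Let $E$ be a strongly even $\mathbb E_\rho$-ring.*

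**(a)** *The restriction map*
$$\operatorname{Map}_{\mathbb E_\rho}(MU_{\mathbb R},E)\longrightarrow \operatorname{Map}_{\mathbb E_2}(MU,E^e)$$
*has nonempty, connected homotopy fibres. Thus every $\mathbb E_2$-map $MU\to E^e$ lifts to an $\mathbb E_\rho$-map, uniquely up to homotopy.*

**(b)** *Every homotopy ring map $MU\to E^e$ lifts to an $\mathbb E_\rho$-map $MU_{\mathbb R}\to E$.*

**(c)** *Every homotopy ring map $MU_{\mathbb R}\to E$ is homotopic to an $\mathbb E_\rho$-map.*

The lift in (b) is unique once an $\mathbb E_2$-refinement is chosen. Without that choice, uniqueness is false, although the wording of [QZ1, Theorem F] includes it. Section 5 gives a counterexample.

### Previous results

Chadwick and Mandell [CM, Theorem 1.2] proved that a homotopy ring map from $MU$ to an even $\mathbb E_2$-ring refines to an $\mathbb E_2$-map. Roytman [R] conjectured the Real analogue for $\mathbb E_\rho$-rings and made partial progress; see [QZ1, §1.2]. Quinn and Zhu [QZ1, Theorem F and §6.2] proved the lifting statements above for $\mathbb E_\infty^{C_2}$-rings, and deduced that $BP_{\mathbb R}$ is an $\mathbb E_\rho$-ring. Their sequel [QZ2] extends the same method to $\mathbb E_{2\rho}$-maps, again for $\mathbb E_\infty^{C_2}$-rings. I know of no other proof.

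That method has three stages.

1. It develops monoidal equivariant module categories to obtain a multiplicative Thom isomorphism.
2. Given one structured orientation, it describes all others by $\mathrm{gl}_1E$-cohomology, which it studies with a slice tower.
3. It obtains a first orientation from a Thom spectrum $MW_{\mathbb R}$ over a Real Wilson space, and splits off $MU_{\mathbb R}$. This uses theorems of Hill–Hopkins, Hahn–Raksit–Wilson and Angelini-Knoll–Kong–Quigley.

### What is new

Our proof needs none of these stages. We deloop the fibration whose sections are orientations and never trivialize it, so no first orientation is required. Its base $BSU_{\mathbb R}$ is a retract of a complex of Schubert cells. Existence and uniqueness then become a single extension argument, applied to the discs $D(\sigma)$ and $D(\rho)$. Part (a) involves no homology computation, spectral sequence or $\lim^1$ term.

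The result is also stronger: the hypothesis on $E$ drops from $\mathbb E_\infty^{C_2}$ to $\mathbb E_\rho$, as Roytman anticipated. We do not treat the $\mathbb E_{2\rho}$-maps of [QZ2].

Two ideas are borrowed. Lemma 1 is a form of Lewis's right adjoint to the Thom spectrum functor [LMS, Chapter IX]; see also [AB] and, equivariantly, [QZ1, §4.1]. We prove the case we need directly. Obstruction theory on the cells $D(n\rho)$ is how Hill and Meier construct unstructured Real orientations [HM, Lemma 3.3].

## 2. Background

The proof of (a) uses the definition of $MU_{\mathbb R}$ and four standard facts. We write $D(V)$ and $S(V)$ for the unit disc and sphere of a representation. A $G$-fibration is a $G$-map that is a Serre fibration on underlying spaces and on fixed points.

### The definition of the ring $MU_{\mathbb R}$

We use the usual language of equivariant operads [NS, BHS]. Let $\mathcal O$ be the $\infty$-category of operators of $\mathbb E_\rho$. Its objects are the finite $G$-sets $T=\coprod_iG/H_i$, and $\varnothing$ is initial. Restrictions, smash products and norms define a cocartesian fibration $\mathcal C\to\mathcal O$ with fibres $\mathcal C_T=\prod_i\mathrm{Sp}^{H_i}$.

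An *$\mathbb E_\rho$-ring* is a section $E:\mathcal O\to\mathcal C$ taking inert arrows to cocartesian arrows. An *$\mathbb E_\rho$-space* is a left fibration $B\to\mathcal O$ satisfying the Segal condition: the inert arrows give equivalences $B_T\simeq\prod_iB_{G/H_i}$. Here $B_{G/H}$ is the space of $H$-fixed points. Maps of $\mathbb E_\rho$-spaces are functors over $\mathcal O$. This description agrees with $\mathbb E_\rho$-algebras in $G$-spaces [S, Corollary 1.52].

Let $p:B\to\mathcal O$ be the $\mathbb E_\rho$-space $BU_{\mathbb R}$. The Real $J$-homomorphism is a monoidal functor $J:B\to\mathcal C$, meaning a functor over $\mathcal O$ that takes every arrow to a cocartesian arrow. As in [QZ1], the ring $MU_{\mathbb R}$ is its operadic left Kan extension [NS, 4.3.3–4.3.4]. This means that there is a universal natural transformation $J\Rightarrow MU_{\mathbb R}\circ p$ over $\mathcal O$, so that
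$$\operatorname{Map}_{\mathbb E_\rho}(MU_{\mathbb R},E)\simeq\operatorname{Nat}_{\mathcal O}(J,E\circ p).\tag{1}$$
The universal transformation exhibits the $G$-spectrum $MU_{\mathbb R}$ as the $G$-colimit of $J$. On the trivial group it restricts to the universal transformation defining the $\mathbb E_2$-ring $MU$. Corollary 4 shows that the Theorem does not depend on this choice of model.

### Four facts

**(F1) Recognition** ([GM]; in this form, [J, Theorem A]). The functor $\Omega^\rho$ is an equivalence from based $G$-spaces $Z$ with $Z^G$ connected and $Z^e$ simply connected to $\mathbb E_\rho$-spaces that are grouplike at both levels. On underlying spaces it is May's equivalence $\Omega^2$.

**(F2) Real Bott periodicity** [At]. As an $\mathbb E_\rho$-space, $BU_{\mathbb R}$ is the connected cover of the zeroth space of the $\rho$-periodic spectrum $K\mathbb R$. Hence $BU_{\mathbb R}\simeq\Omega^\rho Y$, where $Y=BSU_{\mathbb R}$. We have $Y^e=BSU$ and $Y^G=BSO$.

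**(F3) Schubert cells** [HHP, 5.3.3]. The $G$-space $BU_{\mathbb R}$ is obtained from $\mathbb{CP}^1=S^\rho$ by equivariantly attaching cells $D(n\rho)$ with $n\ge2$.

**(F4) The gap** (Greenlees [Gr]). If $E$ is strongly even, then $\pi_{n\rho-1}E=\pi_{n\rho-2}E=0$ for all $n$. Indeed, the cofibre sequence $G_+\to S^0\to S^\sigma$ gives an exact sequence
$$\pi_{n\rho}E\longrightarrow\pi_{2n}E^e\longrightarrow\pi_{(n+1)\rho-2}E\longrightarrow\pi_{n\rho-1}E,$$
whose first map is onto and whose last group is zero.

## 3. Proof of (a)

### Step 1. Ring maps are sections

**Lemma 1.** *For any $\mathbb E_\rho$-ring $E$ there is a map of $\mathbb E_\rho$-spaces $P\to BU_{\mathbb R}$, with fibre $\Omega^\infty E$, whose space of $\mathbb E_\rho$-sections is $\operatorname{Map}_{\mathbb E_\rho}(MU_{\mathbb R},E)$.*

*Proof.* Let $P$ be the $\infty$-category of pairs $(b,u)$, where $b\in B_T$ and $u:J(b)\to E(T)$ is an arrow of $\mathcal C_T$. Formally, $P\to B$ is the pullback of
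$$(\text{source},\text{target}):\ \operatorname{Fun}([1],\mathcal C)\times_{\operatorname{Fun}([1],\mathcal O)}\mathcal O\longrightarrow\mathcal C\times_{\mathcal O}\mathcal C$$
along $(J,E\circ p)$. By construction, sections of $P\to B$ are natural transformations $J\Rightarrow E\circ p$ over $\mathcal O$. By (1), these are ring maps. It remains to check that $P$ is an $\mathbb E_\rho$-space with the stated fibre.

Let $\beta:b\to b'$ lie over $\alpha:T\to T'$. A lift of $\beta$ starting at $(b,u)$ is an arrow $u':J(b')\to E(T')$ of $\mathcal C_{T'}$ together with a homotopy
$$u'\circ J(\beta)\simeq E(\alpha)\circ u$$
over $\alpha$. Since $J(\beta)$ is cocartesian, the space of such lifts is contractible. So $P\to B$ is a left fibration, and therefore so is $P\to\mathcal O$.

The Segal map $P_T\to\prod_iP_{G/H_i}$ covers the equivalence $B_T\to\prod_iB_{G/H_i}$. On the fibre over $b=(b_i)$ it is
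$$\operatorname{Map}_{\mathcal C_T}(J(b),E(T))\longrightarrow\prod_i\operatorname{Map}_{\mathrm{Sp}^{H_i}}(J(b_i),E).$$
This is an equivalence, because $J$ and $E$ take inert arrows to cocartesian arrows. Finally, $J$ takes the unit to the sphere spectrum, so the fibre over the unit is $\Omega^\infty E$. ∎

### Step 2. Deloop

Let $P_1\subset P$ consist of the component of the unit in each $P_T$. It is an $\mathbb E_\rho$-space, since taking the base component of a based space preserves finite products. Both $BU$ and $BO$ are connected, so every $\mathbb E_\rho$-section of $P\to BU_{\mathbb R}$ lands in $P_1$.

By (F1) and (F2), the map $P_1\to BU_{\mathbb R}$ is $\Omega^\rho$ of a based $G$-map $Z\to Y$, with $Z^G$ connected and $Z^e$ simply connected. Take this map to be a $G$-fibration. Let $\Gamma(Y)$ be its space of all based sections, with $G$ acting by conjugation. Since $\Omega^\rho$ is fully faithful on these spaces, Lemma 1 gives
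$$\operatorname{Map}_{\mathbb E_\rho}(MU_{\mathbb R},E)\simeq\Gamma(Y)^G,\qquad \operatorname{Map}_{\mathbb E_2}(MU,E^e)\simeq\Gamma(Y)^e.\tag{2}$$
The second equivalence is the same argument for the trivial group. The equivalence (1), the formation of $P_1$, and $\Omega^\rho$ all commute with restriction to that group. So (2) identifies the map in (a) with the inclusion $\Gamma(Y)^G\to\Gamma(Y)^e$.

Let $F$ be the fibre of $Z\to Y$. Since $BSO$ is simply connected and $BSU$ is 2-connected, $F^G$ is connected and $F^e$ is simply connected.

The $G$-space $\Omega^\rho F$ is the fibre of $P_1\to BU_{\mathbb R}$. At each level it is therefore a union of components of $\Omega^\infty E$. Translating the base point to $0$, we obtain
$$[S^{\rho+V},F]^G_*\hookrightarrow\pi_VE\quad\text{for every representation }V,\qquad \pi_jF^e\cong\pi_{j-2}E^e\quad(j\ge3).\tag{3}$$

### Step 3. Extend cell by cell

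Call a $G$-space $\Gamma$ *good* if $\Gamma^G\to\Gamma^e$ has nonempty, connected homotopy fibres. We must show that $\Gamma(Y)$ is good.

**Lemma 2.** *Let $m\ge1$, and let $X$ be built from its base point by attaching cells $D(n\rho)$ with $n\ge m$. Let $Q\to X$ be a based $G$-fibration with fibre $F$. Suppose that, for $n\ge m$ and $W\in\{\sigma,\rho\}$, every $G$-map $S(n\rho\oplus W)\to F$ extends over $D(n\rho\oplus W)$. Then the $G$-space $\Gamma$ of based sections is good.*

*Proof.* A $G$-map $S(\sigma)\to\Gamma$ is a point of $\Gamma^e$. An extension over $D(\sigma)$ is a path from that point to a fixed point.

A $G$-map $S(\rho)\to\Gamma$ is a path in $\Gamma^e$ between two fixed points, given by the upper semicircle. An extension over $D(\rho)$ deforms it, relative to its ends, to a path of fixed points, given by the real diameter.

So it suffices to extend every $G$-map $S(W)\to\Gamma$ over $D(W)$, for $W=\sigma$ and $W=\rho$. By adjunction, we must extend an equivariant section of $Q\times D(W)\to X\times D(W)$ from the subspace
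$$(X\times S(W))\cup(*\times D(W)).$$
The remaining cells have the form $D(n\rho)\times D(W)\cong D(V)$, where $V=n\rho\oplus W$. We extend over them in turn.

Pull the fibration back to one cell, obtaining $Q'\to D(V)$. The disc contracts equivariantly to its centre, and $X^G$ is connected, so $Q'$ is weakly $G$-equivalent to $F$. By hypothesis, the section on $S(V)$ extends to a $G$-map $D(V)\to Q'$. The projection of this map to $D(V)$ is homotopic to the identity by the straight-line homotopy, which is equivariant and fixes $S(V)$. Lifting that homotopy relative to $S(V)$ gives the required section. ∎

### Step 4. Conclusion

The homomorphisms
$$U(k)\to SU(k+1),\qquad g\mapsto\operatorname{diag}(\det g^{-1},g),$$
commute with conjugation and stabilization. They give a based $G$-map $BU_{\mathbb R}\to Y$. Its restriction to $Y$ is induced by the shift $g\mapsto\operatorname{diag}(1,g)$, which is an equivalence on both $SU$ and $SO$. Its restriction to $\mathbb{CP}^1$ is null, because $[S^\rho,Y]^G_*=\pi_0BO=0$. Hence there are based $G$-maps
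$$Y\longrightarrow X:=BU_{\mathbb R}/\mathbb{CP}^1\xrightarrow{\ r\ }Y$$
whose composite is a $G$-equivalence.

It follows that $\Gamma(Y)$ is an equivariant homotopy retract of the space of based sections of $r^*Z\to X$. Goodness passes to retracts. By (F3), it remains to check the hypothesis of Lemma 2 with $m=2$.

For $n\ge2$, both $n\rho-2$ and $n\rho-1$ are actual representations, and
$$S(n\rho\oplus\sigma)\cong S^{\rho+(n\rho-2)},\qquad S(n\rho\oplus\rho)\cong S^{\rho+(n\rho-1)}.$$
Since $F^G$ is connected, any $G$-map from one of these spheres to $F$ is homotopic to a based one. By (3), the based homotopy classes inject into $\pi_{n\rho-2}E$ and $\pi_{n\rho-1}E$, respectively. Both groups vanish by (F4). This proves (a). ∎

## 4. Proofs of (b) and (c)

We use one more property of $P$. A Thom spectrum is the colimit of $J$, so maps of $G$-spectra $MU_{\mathbb R}\to E$ are sections of the map of $G$-spaces $P\to BU_{\mathbb R}$. Maps under the sphere spectrum are based sections. The same holds nonequivariantly, and over any space mapping to $BU$.

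**Proof of (b).** By (a), it suffices to refine a homotopy ring map $\varphi:MU\to E^e$ to an $\mathbb E_2$-map. This is [CM, Theorem 1.2], and we include a short proof.

A homotopy ring map out of $MU$ is determined by its restriction to $\Sigma^{-2}MU(1)$ [Ad, II.4.6]. This spectrum is the Thom spectrum of $L-1:\mathbb{CP}^\infty\to BU$, where $L$ is the universal line bundle. The restriction of $\varphi$ gives a based lift of $L-1$ to $P_1^e=\Omega^2Z^e$. Its adjoint is a lift to $Z^e$ of the Bott map
$$f:A=\Sigma^2\mathbb{CP}^\infty\longrightarrow BSU.$$
By (2), it suffices to extend this lift to a section over $BSU$.

The virtual bundle classified by $f$ has Chern character $t(e^x-1)$, where $t$ generates $H^2(S^2)$ and $x=c_1(L)$. Products vanish in the reduced cohomology of $A$, so Newton's identities give $f^*c_{k+1}=(-1)^ktx^k$ for $k\ge1$. Thus $f^*$ is onto, and $H^*(BSU,A)=\ker f^*$ is free, of finite type, and concentrated in even degrees.

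By (3), $\pi_*F^e$ is also concentrated in even degrees. Hence all the obstruction groups $H^{j+1}(BSU,A;\pi_jF^e)$ vanish. ∎

**Proof of (c).** Let $\varphi:MU_{\mathbb R}\to E$ be a homotopy ring map. By (b), there is an $\mathbb E_\rho$-map $\psi$ with $\psi^e\simeq\varphi^e$. Both give fixed points of the $G$-space $\Gamma$ of based sections of $P\to BU_{\mathbb R}$. Since $\pi_1E^e=0$, the homotopy $\psi^e\simeq\varphi^e$ can be taken under the sphere spectrum. So these points lie in the same component of $\Gamma^e$.

Now apply Lemma 2 with $m=1$ and fibre $\Omega^\infty E$. Its hypothesis says that $\pi_{n\rho+W-1}E=0$ for $n\ge1$ and $W=\sigma,\rho$, which holds by (F4). Hence $\Gamma$ is good, and $\varphi\simeq\psi$ equivariantly. ∎

## 5. Complements

We use here that $MU_{\mathbb R}$ is strongly even [HK, HM].

**Corollary 3** ([QZ1, Theorem 6.3.1]). *The spectrum $BP_{\mathbb R}$ admits an $\mathbb E_\rho$-ring structure. For a finite group $K\ge C_2$, the norm $N_{C_2}^KBP_{\mathbb R}$ admits a $\operatorname{Coind}_{C_2}^K\mathbb E_\rho$-algebra structure.*

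*Proof.* We follow the deduction in [QZ1]. The spectrum $BP_{\mathbb R}$ is the telescope of the Real Quillen idempotent $\varepsilon$, a homotopy ring endomorphism of $MU_{\mathbb R(2)}$ [Ar]. By (c), the restriction of $\varepsilon$ to $MU_{\mathbb R}$ refines to an $\mathbb E_\rho$-map.

Localization at 2 is compatible with smash products. It is also compatible with the norm: the norm of an odd integer $k$ has marks $k^2$ and $k$, so it is a unit in the 2-local Burnside ring. Hence $\varepsilon$ itself refines to an $\mathbb E_\rho$-map.

Sequential colimits of algebras are computed on underlying $G$-spectra [NS, Theorem 5.1.4], so the telescope is an $\mathbb E_\rho$-ring. Finally, the norm takes algebras over an operad to algebras over the coinduced operad [S, Construction 1.40]. ∎

**Corollary 4.** *Let $M$ be a strongly even $\mathbb E_\rho$-ring with $M^e\simeq MU$ as homotopy rings. Then $M\simeq MU_{\mathbb R}$ as $\mathbb E_\rho$-rings. In particular, the Theorem holds for every $\mathbb E_\rho$-model of Real bordism.*

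*Proof.* By (b), the equivalence $MU\to M^e$ lifts to an $\mathbb E_\rho$-map. An underlying equivalence between strongly even spectra is an equivalence [HM, Lemma 3.4]. ∎

**Proposition 5.** *If $E$ is a strongly even $\mathbb E_\rho$-ring with $\pi_6E^e\neq0$, then the lift in (b) is never unique. For $E=k\mathbb R$, every homotopy ring map $MU\to ku$ has infinitely many inequivalent lifts.*

*Proof.* Keep the notation of the proof of (b). The kernel of $f^*$ begins in degree 8, where it is generated by $c_2^2$. So, up to homotopy, $BSU$ is obtained from $A$ by attaching one 8-cell and then cells of higher even dimension. The 8-cell may be attached to the skeleton $A_6=S^4\cup e^6$.

Fix the lift on $A$ given by a homotopy ring map. Its extensions over the 8-cell, up to homotopy relative to $A$, form a torsor under $\pi_8F^e=\pi_6E^e$. Each extends to $BSU$, since $\pi_*F^e$ is even.

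The space of based lifts on $A_6$ has trivial fundamental group at every point, because $\pi_5F^e=\pi_7F^e=0$. So distinct extensions remain non-homotopic as based lifts on $A_6\cup e^8$. They therefore give inequivalent $\mathbb E_2$-refinements of the same homotopy ring map. By (a), these have inequivalent $\mathbb E_\rho$-lifts. ∎
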